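\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\Hom{\mathrm{Hom}}
\def\cat{\mathrm{cat}}
\def\pol{\mathrm{pol}}
\def\k{\mathbf{k}}

\title{Categorical polynomial entropy of objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a surjective endomorphism $f$ of a smooth projective variety, Fan, Fu and Ouchi showed that the complexity of a split generator grows under pullback like the action of $f$ on numerical cycles. We prove a Gromov--Yomdin-type theorem for all objects of the derived category. Under pullback by $f$, possibly twisted by a line bundle, the complexity of every non-zero object grows like $\lambda^n$ up to a polynomially bounded factor, where $\lambda$ is an eigenvalue of $f$ on numerical cycles. If $\lambda$ occurs in only one codimension, the growth is exactly of order $\lambda^nn^s$, for an integer $s$ smaller than the size of a Jordan block of $\lambda$. In general the polynomial entropy of an object need not be an integer: we construct a rank two bundle on a fivefold whose complexity grows like $64^n\sqrt n$.
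\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\cD$ be a triangulated category with a split generator $G$. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} measure an object $E$ by its \emph{complexity} $\delta(G,E)$. This is the least number of shifts of $G$ needed to build, by extensions, an object having $E$ as a direct summand. The categorical entropy of an endofunctor $F$ is the exponential growth rate of $\delta(G,F^nG)$. The categorical polynomial entropy of Fan, Fu and Ouchi \cite{FFO} is the exponent of the polynomial factor that remains.

Let $f$ be a surjective endomorphism of a smooth projective variety $X$, and let $N^*(X)=\bigoplus_pN^p(X)$ be the space of real cycles modulo numerical equivalence. Kikuta--Takahashi \cite{KT} and Ouchi \cite{Ouchi} computed the entropy of the pullback functor $f^*$ on $\cD^b(X)$. The main theorem of \cite{FFO} computes its polynomial entropy. We state it in the form given by its proof.

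\begin{thm}[{\cite[Theorem 5.8]{FFO}}]\label{thm:FFO}
Let $\rho$ be the spectral radius of $f^*$ on $N^*(X)$, and let $s(f^*)+1$ be the largest size of a Jordan block with eigenvalue of modulus $\rho$. Then
\[\delta(G,f^{n*}G)\asymp \rho^nn^{s(f^*)}.\]
\end{thm}

More recently, Fan \cite{Fan} obtained the exponential and polynomial equalities for all autoequivalences of abelian varieties; see also Yoshida \cite{Yoshida} for the exponential one. These equalities concern generators, which are the objects of fastest growth.

\subsection{Invariants of an object}
For a mapping class of a surface, Thurston \cite{Thurston} describes more than the fastest growth. The length of \emph{every} simple closed curve has a growth rate, and the rates form a finite set of algebraic integers. The categorical counterpart is the growth filtration of \cite{FFHKL}. Accordingly, for $E\neq0$ we set
\[
h^\cat(F,E)=\limsup_{n\to\infty}\frac{\log\delta(G,F^nE)}{n},\qquad
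h^\pol(F,E)=\limsup_{n\to\infty}\frac{\log\delta(G,F^nE)-nh^\cat(F,E)}{\log n}.
\]
For $E=G$ these are the entropy and the polynomial entropy of $F$.

The proof of Theorem \ref{thm:FFO} chooses a generator without higher cohomology, so that complexity becomes an Euler characteristic. For a given object there is no such choice, and its numerical class does not determine its growth. For instance, let $f$ be an automorphism of positive entropy of a surface and let $A$ be an ample line bundle. Then $A\oplus A^{-1}$ has an invariant numerical class and grows exponentially.

\subsection{Gromov--Yomdin-type results}
Our main result is that the action on cycles nevertheless governs every object. We write $J(\lambda)$ for the largest size of a Jordan block of $f^*$ on $N^*(X)$ with eigenvalue $\lambda$.

\begin{thm}[see Propositions \ref{prop:lower} and \ref{prop:upper}]\label{thm:main}
Let $f$ be a surjective endomorphism of a smooth projective variety $X$ of dimension $d$ over an algebraically closed field. Let $L$ be a line bundle and $F=L\otimes f^*(-)$. For every non-zero $E\in\cD^b(X)$ there are a real number $\lambda\geq1$ and integers $0\le p\le d$ and $s\geq0$ with the following properties.
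\begin{enumerate}[label=(\roman*)]
\item The action of $f^*$ on $N^p(X)$ has a Jordan block with eigenvalue $\lambda$ and size at least $s+1$.
\item We have
\[\lambda^nn^s\lesssim\delta(G,F^nE)\lesssim\lambda^nn^{(d^2+d+1)J(\lambda)}.\]
In particular, $h^\cat(F,E)=\log\lambda$ is a limit, and $0\le h^\pol(F,E)<\infty$.
\item If $\lambda$ is not an eigenvalue on $N^{p'}(X)$ for any $p'>p$, then
\[\delta(G,F^nE)\asymp\lambda^nn^s.\]
\end{enumerate}
\end{thm}

Over $\bC$, the number $\lambda$ is thus an eigenvalue of $f^*$ on $H^{p,p}(X)$. Up to shifts, the functors $F$ include all standard autoequivalences.

\begin{cor}[see Section \ref{sec:consequences}]\label{cor:main}
Keep the notation of Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item There are at most $\dim N^*(X)$ growth rates $\lambda$, and they are algebraic integers.
\item If $f^*A\equiv bA$ for an ample divisor $A$ and some $b>1$, then every non-zero $E$ satisfies $\delta(G,F^nE)\asymp b^{pn}$ for an integer $0\le p\le d$.
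\item Theorem \ref{thm:main} holds with complexity replaced by mass, for every stability condition with a mass-Hom bound.
\end{enumerate}
\end{cor}

Stability conditions as in (iii) exist on every $X$ by \cite{Li,LLL}. We also record in Proposition \ref{prop:positive} the exact growth under $f^*$ of all sufficiently positive twists of an object. This has Theorem \ref{thm:FFO} as a special case.

\subsection{A fractional exponent}
Theorems \ref{thm:FFO} and \ref{thm:main} suggest that every object grows like $\lambda^nn^s$ with $s$ an integer. This is false, so the hypothesis of Theorem \ref{thm:main}(iii) cannot be dropped.

\begin{thm}[see Section \ref{sec:example}]\label{thm:example}
There are a smooth complex projective fivefold $X$, a surjective endomorphism $f$ of $X$ and a rank two vector bundle $E$ on $X$ such that
\[\delta(G,f^{n*}E)\asymp64^n\sqrt n.\]
In particular, $h^\pol(f^*,E)=\frac12$.
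\end{thm}

We do not claim that the exponent in the upper bound of Theorem \ref{thm:main}(ii) is optimal. We do not know whether $h^\pol(f^*,E)\le J(\lambda)-1$ always holds.

\subsection{Method}
We split the complexity of $E$ into $d+1$ numbers, the total cohomology of its general linear sections. When one of them dominates at some scale, we show that the total cohomology of the twists of $E$ at that scale is close to the Euler characteristic of an auxiliary numerical class. This class comes from truncating $E$ with the stability conditions of Li \cite{Li} and of \cite{LLL}. It transforms almost linearly under $F$, and the theorem follows by solving the resulting inequalities. Recursive inequalities were used for degree sequences by Xie \cite{Xie}, and \cite{SXY} proves a statement of a similar spectral kind for heights.

\medskip
\noindent\textbf{Convention:} The base field $\k$ is algebraically closed, and all functors are derived. We write $a\lesssim b$ if $a\le cb$ for a constant $c$, and $a\asymp b$ if also $b\lesssim a$. Asymptotic statements in $n$ are meant for large $n$. In Sections \ref{sec:sections} and \ref{sec:linear}, constants never depend on the object $E$ or on the integer $t$.

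\section{Complexity and linear sections}\label{sec:sections}

\subsection{Basic notions}
Fix $X$ of dimension $d\geq1$ and a very ample line bundle $H$. Put $h(E)=\sum_i\dim H^i(X,E)$; this is subadditive on triangles. For any split generators $G,G'$ we have
\[\delta(G,E)\asymp h(E\otimes G')\]
by \cite[proof of Theorem 2.7]{DHKK}. The sum of $d+1$ consecutive powers of $H$ is a split generator \cite[Theorem 4]{Orlov}. Neither $h$ nor $N^*(X)$ changes under an extension of algebraically closed fields, so we assume that $\k$ is uncountable.

Given sections $s_i$ of a line bundle $M$ and a finite set $I$ of indices, let
\[K_I=\bigotimes_{i\in I}\operatorname{Cone}(s_i\colon\cO_X\to M).\]
This Koszul complex is acyclic if the $s_i$, $i\in I$, have no common zero.

\begin{defn}[Sectional complexities]
A \emph{moving family} is a family of sections of $M$ without a common zero, parametrized by an irreducible variety $\Sigma$. Let $a_l^\Sigma(E)$ be the value of $h(E\otimes K_{\{1,\dots,l\}})$ at a general point of $\Sigma^l$. It is well defined by semicontinuity, and it vanishes for $l>d$. For $\Sigma=H^0(X,H)$ we write $a_l(E)$, and we put
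\[\Psi(E,t)=\sum_{l=0}^dt^la_l(E).\]
\end{defn}

\subsection{Basic properties}

\begin{lemma}[Filtration]\label{lem:filtration}
For each finite set $S$ of indices there is a filtered complex $C_S\simeq M^{|S|}$ whose $l$-th graded piece is $\bigoplus_{I\subset S,\,|I|=l}K_I$. For $S\subset S'$ there are compatible filtered inclusions $C_S\subset C_{S'}$. They represent multiplication by $\prod_{i\in S'\setminus S}s_i$ and induce the obvious inclusions on graded pieces.
\end{lemma}
\begin{proof}
The mapping cylinder $C_i$ of $s_i$ is quasi-isomorphic to $M$. It contains $\cO_X$ as a termwise split subcomplex with quotient $K_{\{i\}}$. Take $C_S=\bigotimes_{i\in S}C_i$ with the tensor product filtration.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\Sigma$ be a moving family of sections of $M$.
\begin{enumerate}[label=(\roman*)]
\item For all $r,k\geq0$ we have $\bigl|h(E\otimes M^r)-\binom rka_k^\Sigma(E)\bigr|\le\sum_{l\neq k}\binom rla_l^\Sigma(E)$.
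\item There is an integer $c=c(d)$ such that $\sum_lt^la_l^\Sigma(E)\le c\sum_{j=1}^ch(E\otimes M^{jt})$ for all $t\geq1$.
\end{enumerate}
In particular, $\delta(G,E)\asymp\sum_la_l(E)$.
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{lem:filtration} to $r$ general members of $\Sigma$.

For (ii), let $R=2d^{d+1}$ and consider $r=R^et$ for $1\le e\le2d+3$. The largest index $l$ maximizing $r^la_l^\Sigma$ is non-decreasing in $r$. So it takes the same value $k$ for three consecutive $e$. For the middle one, $r^la_l^\Sigma\le r^ka_k^\Sigma/R$ whenever $l\neq k$. Then (i) gives $h(E\otimes M^r)\geq r^ka_k^\Sigma/(2d^d)$, which implies (ii).
\end{proof}

To compare different polarizations uniformly in the scale $t$, we use the following notion.

\begin{defn}
A line bundle $B$ is \emph{good} if there is a constant $c$ with the following property. For every $t\geq1$, the object $B^t$ is a direct summand in $\cD^b(X)$ of a complex in degrees $[-c,0]$, and also of a complex in degrees $[0,c]$, each term of which is a sum of at most $c$ line bundles $H^{jt}$ with $0\le j\le c$.
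\end{defn}

The bundle $H$ is good, and tensor products of good bundles are good. A fixed object $T$ lies in the thick subcategory generated by $\cO_X,\dots,H^d$. Hence for good $B$, Lemma \ref{lem:comparison}(i) gives
\begin{equation}\label{eq:uniform}
h(E\otimes T\otimes B^t)\lesssim\Psi(E,t).
\end{equation}

\begin{lemma}\label{lem:good}
Every ample line bundle $B$ has a good positive power.
\end{lemma}
\begin{proof}
Choose $c,c'>0$ such that $B^c\otimes H^{-1}$ and $B^{-c}\otimes H^{c'}$ are globally generated. Together with $H$, they define a morphism from $X$ to a product $P$ of three projective spaces. The very ample bundles $\cH=\cO(1,1,1)$ and $\cB=\cO(c'+1,1,1)$ pull back to $H^{c'}$ and $B^{cc'}$. If we compose with the coordinatewise $t$-th power map of $P$, they pull back to $H^{c't}$ and $B^{cc't}$. It therefore suffices to write some $\cB^e$ as a summand of two bounded complexes of sums of non-negative powers of $\cH$, one in degrees $\le0$ and one in degrees $\geq0$.

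On a smooth variety, a sheaf is a summand of every sufficiently long stupid truncation of a left resolution. Apply this to a resolution of $\cB^{-e}$ by sums of negative powers of $\cH$, and dualize. This gives the complex in degrees $\geq0$.

Next apply it to a resolution of the diagonal of $P$ by sums of bundles $\cH^{-j}\boxtimes\cH^{-j}$. Twist the truncation by $\cH^{j_0}\boxtimes\cH^{-j_0}$, so that all first exponents become non-negative. For $e\gg0$, Serre vanishing shows that the integral transform of $\cB^e$ by this kernel is the required complex in degrees $\le0$.
\end{proof}

The next lemma is a uniform version of the familiar fact that asymptotic cohomology sees only the rank of a coefficient sheaf; compare \cite{Kuronya}.

\begin{lemma}[Twisting by a bundle]\label{lem:bundle}
Let $W$ be a vector bundle of rank $r$ and let $B$ be good. Then
\[\bigl|h(E\otimes W\otimes B^t)-r\,h(E\otimes B^t)\bigr|\lesssim\Psi(E,t)/t.\]
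\end{lemma}
\begin{proof}
It suffices to compare $W$ with $W'=(H^{-c})^{\oplus r}$ for $c\gg0$, since the same comparison then applies to $\cO_X^{\oplus r}$. We may assume that $W'^\vee\otimes W$ is globally generated and that $\det W\otimes(\det W')^{-1}$ is ample. Let $M$ be a good power of the latter, with exponent $e$. The sections $s=(\det\varphi)^e$, for $\varphi\in\Hom(W',W)$, form a moving family $\Sigma$. Put $E'=E\otimes(W\oplus W')\otimes B^t$. Lemma \ref{lem:comparison}(ii) and \eqref{eq:uniform} give $t\,a_1^\Sigma(E')\lesssim\Psi(E,t)$.

A general $\varphi$ is injective, and its cokernel $Q$ is killed by $s$. So $Q[1]$ is a summand of $Q\otimes\operatorname{Cone}(s)$. The latter is the cone of a map $W'\otimes\operatorname{Cone}(s)\to W\otimes\operatorname{Cone}(s)$. Thus $h(E\otimes Q\otimes B^t)\le a_1^\Sigma(E')$, and the lemma follows.
\end{proof}

\section{From cohomology to numerical classes}\label{sec:linear}

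\subsection{Stability conditions at large volume}
Let $\iota\colon X\hookrightarrow\bP^N$ be given by a basis of $H^0(X,H)$, to be chosen later. Fix an elliptic curve $C$, and let
\[\pi\colon C^N\to\operatorname{Sym}^N(C/\pm1)=\operatorname{Sym}^N\bP^1=\bP^N\]
be the quotient map.

The \emph{mass} $m(A)$ of an object with respect to a stability condition is the sum of the numbers $|Z(A_\alpha)|$ over its Harder--Narasimhan factors $A_\alpha$. A \emph{mass-Hom bound} \cite{HLR} is an estimate $\dim\Hom(T,A)\le c_T\,m(A)$ for every $T$. On a smooth projective variety it implies
\begin{equation}\label{eq:mass}
m(A)\asymp\delta(G,A).
\end{equation}
Indeed, $m\lesssim\delta$ always holds \cite{Ikeda}. For the converse, Serre duality shows that a semistable object receives non-zero maps from boundedly many shifts of $G$.

We use the following results, which build on \cite{Liu,FLZ}. For the construction over $\bC$, see \cite[Section 5, Theorems 6.3 and 6.5]{Li}. For general fields, continuity and the mass-Hom bound, see \cite[Section 4, Theorems 5.6, 6.2 and 7.5]{LLL}.

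\begin{thm}[\cite{Li,LLL}]\label{thm:Li}
There is a continuous family of stability conditions $\sigma_z$ on $C^N$, for $\operatorname{Im}z>0$, with central charge $-\int e^{-zc_1(\pi^*\cO(1))}\operatorname{ch}$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item Skyscraper sheaves are semistable of phase $1$, and the line bundles $\pi^*\cO(j)$ are semistable.
\item Let $m$ be invertible in $\k$. The functors $[m]^*$, $[m]_*$ and $-\otimes\pi^*\cO(1)$ send $\sigma_z$-semistable objects to semistable objects of the same phase for $\sigma_{m^2z}$, $\sigma_{z/m^2}$ and $\sigma_{z+1}$ respectively.
\item The objects whose pullback by $\pi$ is $\sigma_z$-semistable, with the induced phases and central charge, define a stability condition $\tau_z$ on $\bP^N$. It has a mass-Hom bound.
\item For $\operatorname{Im}z\gg0$, the objects whose pushforward by $\iota$ is $\tau_z$-semistable define in the same way a stability condition on $X$.
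\end{enumerate}
\end{thm}

The $\tau_z$-phase of $\cO(-j)$ is
\begin{equation}\label{eq:phase}
1+\tfrac N\pi\arg(-j-z),\qquad\text{where }\arg(-j-z)\in(-\pi,0).
\end{equation}
Indeed, the phase is continuous in $z$ and is congruent to this number modulo $2$. It lies in $[1-N,1]$ because of the non-zero maps $\cO(-j)\to\cO_x$ and $\cO_x\to\cO(-j)[N]$.

Fix $q\in\{4,9\}$ invertible in $\k$. A \emph{scale} is a power $t=m^2$ of $q$. Multiplication by $m$ descends to a finite map $\ell_t\colon\bP^N\to\bP^N$ with $\ell_t^*\cO(1)=\cO(t)$. Put $g_t=\ell_t\circ\iota$.

\begin{lemma}[Truncation]\label{lem:truncation}
There is a stability condition $\tau=(Z,\cP)$ on $\bP^N$ with a mass-Hom bound and the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cO(-j)\in\cP(>\frac12)$ for $0\le j\le N$, and $\cO(-j)[N-1]\in\cP(<\frac18)$ for $j\gg0$.
\item For every sufficiently large scale $t$, every $E\in\cD^b(X)$ and every $i\in\bZ$, there is a triangle $E^{\le i}\to E\to E^{>i}$ in $\cD^b(X)$ with
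\[g_{t*}E^{\le i}\in\cP(>\tfrac38-i),\qquad g_{t*}E^{>i}\in\cP(\le\tfrac12-i).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $z_1$ with $\frac N\pi\arg(-z_1)>-\frac12$. Let $z=t_1z_1$ for a large scale $t_1$, and let $\tau=\tau_z$. Then (i) follows from \eqref{eq:phase}.

By Theorem \ref{thm:Li}(ii), the distance between the slicings of $\tau_{tz}$ and $\tau_{tz-b}$ is at most the distance between those of $\sigma_{z_1}$ and $\sigma_{z_1-b/(tt_1)}$. So if $t_1$ is large, then for all scales $t$, tensoring by
\[\omega_{\ell_t}=\cO((N+1)(t-1))\]
changes $\tau_{tz}$-phases by less than $\frac18$.

The functor $\ell_t^*$ sends $\tau$-semistable objects to $\tau_{tz}$-semistable objects of the same phase. The left and right adjoints of $\ell_{t*}$ are $\ell_t^*$ and $\ell_t^*(-)\otimes\omega_{\ell_t}$. Hence $\ell_{t*}$ sends a $\tau_{tz}$-semistable object of phase $\phi$ into $\cP((\phi-\frac18,\phi])$. Now truncate $E$ at the phase $\frac12-i$, using the stability condition that $\tau_{tz}$ induces on $X$.
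\end{proof}

\subsection{Linearization}

\begin{prop}\label{prop:linear}
Let $\mathcal E$ be a countable set of objects of $\cD^b(X)$ with cohomology sheaves in a fixed bounded range of degrees, and let $0\le k\le d$. There is $t_0$ with the following property. For every $E\in\mathcal E$ and every scale $t\geq t_0$, there is a class $w\in K_0(X)$ such that
\[
h(E\otimes B^t)=\chi(w\otimes B^t)+O\Bigl(\sum_{l\neq k}t^la_l(E)\Bigr)
\]
for every good $B$. The constant depends on $B$, but not on $E$ or $t$.
\end{prop}
\begin{proof}
Call a number \emph{negligible} if it is $O(\sum_{l\neq k}t^la_l(E))$. Call a graded vector space negligible if its total dimension is.

\smallskip\noindent\emph{Step 1: choice of coordinates.}
For $p\in\bP^1$, the divisors containing $p$ form a hyperplane $\{x_p=0\}$ in $\operatorname{Sym}^N\bP^1$. Any $N+1$ of the forms $x_p$ are linearly independent. Choose distinct points $p_0,p_1,\dots$ of $\bP^1$ which are not branch points of $C\to\bP^1$. The preimage of $p_a$ under the map $\bP^1\to\bP^1$ induced by $[m]$ is a set $S_a$ of $t=m^2$ points, and
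\[\ell_t^*x_{p_a}=\prod_{p\in S_a}x_p\]
up to a scalar.

Only countably many points and objects are involved. So we may choose the basis defining $\iota$ so generally that $h(E\otimes K_I)=a_{|I|}(E)$ for all $E\in\mathcal E$, all scales, and all finite $I\subset\bigcup_aS_a$. Let $t_0$ be given by Lemma \ref{lem:truncation}, and put $A=g_{t*}E$. Then $H^i(A(j))=H^i(E\otimes H^{jt})$.

\smallskip\noindent\emph{Step 2: for each fixed $j\geq N+1$, the Koszul complex
\begin{equation}\label{eq:koszul}
0\to H^i(A(j-N-1))\to\dots\to H^i(A(j-1))^{\oplus(N+1)}\to H^i(A(j))\to0
\end{equation}
of $x_{p_0},\dots,x_{p_N}$ has negligible cohomology.}

For $R\subset\{0,\dots,N\}$, let $S(R)$ be the union of the sets $S_a$ with $a\in R$ or $N<a<j$. Then \eqref{eq:koszul} is the total complex of the cube $R\mapsto H^i(E\otimes C_{S(R)})$ given by Lemma \ref{lem:filtration}. All graded pieces of $E\otimes C_{S(R)}$ except the $k$-th have negligible cohomology. So this cube is linked, by maps with negligible kernels and cokernels, to the cube
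\[R\mapsto\bigoplus_{I\subset S(R),\ |I|=k}H^i(E\otimes K_I).\]
The latter is a direct sum of cubes indexed by $I$. Since $k\le N$, each $I$ misses some $S_a$ with $a\le N$. In the direction $a$, all maps of the corresponding cube are isomorphisms. Its total complex is therefore exact.

\smallskip\noindent\emph{Step 3: truncation on $\bP^N$.}
The tilting bundle $\bigoplus_{j=0}^N\cO(-j)$ identifies $\cD^b(\bP^N)$ with the derived category of an algebra of finite global dimension \cite{Beilinson}. Fix $i$, and let $U'\to A\to V'$ be the truncation in degree $i$ for the resulting t-structure. We claim that, for each fixed $j\geq0$,
\begin{equation}\label{eq:vanishing}
H^{>i}(U'(j))\quad\text{and}\quad H^{\le i}(V'(j))\quad\text{are negligible.}
\end{equation}
They vanish for $0\le j\le N$. For larger $j$ we argue by induction. The Koszul resolution of $\cO(j)$ gives a spectral sequence
\[E_1^{-a,l}=H^l(U'(j-1-a))^{\oplus\binom{N+1}{a+1}}\Longrightarrow H^{l-a}(U'(j)),\qquad0\le a\le N.\]
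By induction, the rows with $l>i$ are negligible. Up to negligible spaces, the other rows agree with the complexes \eqref{eq:koszul} without their last term. By Step 2, the term $E_2^{-a,l}$ is negligible unless $a=0$ and $l\le i$. This proves the claim for $U'$. For $V'$, the same argument shows that $E_2^{-a,l}$ is negligible unless $a=0$ and $l>i$.

\smallskip\noindent\emph{Step 4: \eqref{eq:vanishing} also holds for $U=g_{t*}E^{\le i}$ and $V=g_{t*}E^{>i}$.}

After a shift we may assume $i=0$. A projective resolution writes $U'$ as an iterated extension of objects $\cO(-j)[l]$ with $0\le j\le N$ and $l\geq0$. So $U'\in\cP(>\frac12)$, and $\Hom(U',V)=0$. Hence $U'\to A$ factors through $U$. The cone $K$ of $U'\to U$ sits in triangles
\[U\to K\to U'[1],\qquad V[-1]\to K\to V'.\]
By \eqref{eq:mass}, it suffices to show that $m(K)$ is negligible. The first triangle gives $K\in\cP(>\frac38)$.

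Fix a large $j_0$. Let $V_1\to V'\to V_2$ be the truncation in degree $0$ for the tilting bundle $\bigoplus_{j=j_0}^{j_0+N}\cO(-j)$. By \eqref{eq:vanishing} and \eqref{eq:mass}, the mass of $V_1$ is negligible. An injective resolution writes $V_2$ as an iterated extension of objects $\cO(-j-N-1)[N-l]$ with $j\geq j_0$ and $l\geq1$. So $V_2\in\cP(<\frac18)$.

We now use truncated masses, in the spirit of \cite{Ikeda,HLR}. For $\theta\in\bR$ put
\[r_\theta(Y)=\sum_{\phi_\alpha>\theta}|Z(Y_\alpha)|\,|\sin\pi(\phi_\alpha-\theta)|,\]
where the $Y_\alpha$ are the Harder--Narasimhan factors of $Y$ and the $\phi_\alpha$ are their phases. The function $\operatorname{Im}(e^{-\sqrt{-1}\pi\theta}Z)$ is additive and non-negative on the heart $\cP((\theta,\theta+1])$. The number $r_\theta(Y)$ is the sum of its values on the cohomology objects of $Y$ in degrees $\le0$. Hence $r_\theta$ is subadditive on triangles.

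For $\theta\in\{\frac18,\frac14\}$, the function $r_\theta$ vanishes on $V[-1]$ and on $V_2$. So $r_\theta(K)\le m(V_1)$. All phases of $K$ exceed $\frac14$, and the two sine functions have no common zero. Therefore $m(K)\lesssim r_{1/8}(K)+r_{1/4}(K)$ is negligible.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $B$ be good. By Step 4 and the two complexes in the definition, $H^{>i}(E^{\le i}\otimes B^t)$ and $H^{\le i}(E^{>i}\otimes B^t)$ are negligible. So, up to a negligible error,
\[\chi(E^{\le i}\otimes B^t)=\sum_{l\le i}(-1)^l\dim H^l(E\otimes B^t).\]
Take $w=\sum_i(-1)^i([E^{\le i}]-[E^{\le i-1}])$. Here $i$ runs over the fixed bounded range in which twists of objects of $\mathcal E$ can have cohomology.
\end{proof}

\section{Growth of objects}\label{sec:growth}

\subsection{An almost linear recursion}
Keep the notation of Theorem \ref{thm:main}. The map $f$ is finite and flat, so Proposition \ref{prop:linear} applies to the objects $E_n=F^nE$. From now on all scales are at least $t_0$, and we take $t_0$ to be a scale. Put
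\[a_l(n)=a_l(E_n),\qquad e_k(n,t)=\frac{a_k(n)}t+\sum_{l\neq k}t^{l-k}a_l(n).\]

Let $W_k$ be the space of polynomials on $N^1(X)$ of the form $B\mapsto v\cdot B^k$ with $v\in N^{d-k}(X)$. It is a quotient of $N^{d-k}(X)$. The pullback induces an automorphism $T_k$ of $W_k$, characterized by $(T_kv)(f^*B)=\deg(f)\,v(B)$.

\begin{lemma}\label{lem:recursion}
There are vectors $v_k(n,t)\in W_k$ such that, uniformly in $n\geq0$ and in the scale $t$:
\begin{enumerate}[label=(\roman*)]
\item $v_k(n,t)(H)=a_k(n)+O(e_k(n,t))$ and $\|v_k(n,t)\|\lesssim a_k(n)+e_k(n,t)$;
\item $\|v_k(n,qt)-v_k(n,t)\|\lesssim e_k(n,t)$;
\item $\|v_k(n+1,t)-T_kv_k(n,t)\|\lesssim e_k(n,t)+e_k(n+1,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be the class attached to $(E_n,t)$ by Proposition \ref{prop:linear}. Let $v_k(n,t)$ be given by the component of $\operatorname{ch}(w)\operatorname{td}(X)$ in $N^{d-k}(X)$. Choose $c_1,\dots,c_{d+1}$ such that $\sum_jc_jj^l$ equals $k!$ for $l=k$, and vanishes for the other $l\in[0,d]$. By Riemann--Roch, every good $B$ satisfies
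\begin{equation}\label{eq:v}
v_k(n,t)(B)=t^{-k}\sum_jc_j\,h(E_n\otimes B^{jt})+O(e_k(n,t)).
\end{equation}

Ample classes are Zariski dense in $N^1(X)$. By Lemma \ref{lem:good}, there is thus a finite set of good $B$, with $f^*B$ also good, such that $\max_B|v(B)|$ and $\max_B|v(f^*B)|$ are norms on $W_k$.

Now (i) follows from Lemma \ref{lem:comparison}(i) and \eqref{eq:uniform}. For (ii), compare \eqref{eq:v} for $(qt,B)$ and for $(t,B^q)$. For (iii), note that $f_*L$ is a bundle of rank $\deg f$. By Lemma \ref{lem:bundle},
\[h(E_{n+1}\otimes f^*B^{jt})=h(E_n\otimes f_*L\otimes B^{jt})=\deg(f)\,h(E_n\otimes B^{jt})+O(\Psi(E_n,t)/t).\]
Since $\Psi(E_n,t)/t^{k+1}\le e_k(n,t)$, we conclude by \eqref{eq:v}.
\end{proof}

\subsection{Lower bound}
We have $1\le\delta(G,E_n)\le\delta(G,FG)^n\delta(G,E)$. So
\[\lambda=\limsup_{n\to\infty}\delta(G,E_n)^{1/n}\]
lies in $[1,\infty)$. By Lemma \ref{lem:comparison}, there is a largest $k$ with $\limsup_n a_k(n)^{1/n}=\lambda$. Put $p=d-k$.

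\begin{prop}\label{prop:lower}
There is an integer $s\geq0$ with $a_k(n)\asymp\lambda^nn^s$. Moreover, $f^*$ has on $N^p(X)$ a Jordan block with eigenvalue $\lambda$ and size at least $s+1$.
\end{prop}
\begin{proof}
Let $t_n=t_0q^{\lfloor\eta n\rfloor}$ for a small $\eta>0$. By the choice of $k$, both $e_k(n,t_n)$ and $e_k(n+1,t_n)$ are $O(\mu^n)$ for some $0<\mu<\lambda$. Enlarging $\mu$, we may assume that no eigenvalue of $T_k$ has modulus in $[\mu,\lambda)$. By Lemma \ref{lem:recursion}(ii) and (iii), the vectors $v_n=v_k(n,t_n)$ satisfy
\[v_{n+1}=T_kv_n+O(\mu^n).\]

Split $v_n=v_n^-+v_n^+$ according to the eigenvalues of modulus $<\mu$ and $\geq\lambda$. Then $v_n^-=O(\mu^n)$. The sequence $T_k^{-n}v_n^+$ converges to some $v$, and $v_n=T_k^nv+O(\mu^n)$. Lemma \ref{lem:recursion}(i) gives
\[a_k(n)=(T_k^nv)(H)+O(\mu^n),\qquad\|T_k^nv\|\lesssim a_k(n)+\mu^n.\]
Hence $v\neq0$ and $a_k(n)\asymp\|T_k^nv\|$. By the Jordan form, this is of order $\lambda^nn^s$ for an integer $s\geq0$.

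We can now write $a_k(n)\lambda^{-n}n^{-s}=\sum_\zeta c_\zeta\zeta^n+o(1)$. Here $\zeta$ runs over the numbers of modulus one such that $T_k$ has a Jordan block of size greater than $s$ with eigenvalue $\lambda\zeta$. The left side is bounded below by a positive constant. Taking Ces\`aro means shows that $\zeta=1$ occurs. Since $W_k$ is a quotient of $N^p(X)$, the proposition follows.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:absorb}
Let $A_0,\dots,A_d,R\geq0$ and $M\geq1$. Suppose that for all $l$ and all scales $t$,
\[A_l\le M\Bigl(R+\frac{A_l}t+\sum_{j\neq l}t^{j-l}A_j\Bigr).\]
Then $\max_lA_l\lesssim M^{d^2+d+1}R$, with a constant depending only on $d$, $q$ and $t_0$.
\end{lemma}
\begin{proof}
Let $u$ be the least scale with $u\geq2(d+1)M$. Choose $l$ maximizing $u^{l^2+l}A_l$, and take $t=u^{2l+1}$. Then $t^{j-l}A_j\le u^{-(j-l)^2}A_l$ for all $j$. The hypothesis gives $A_l\le MR+A_l/2$. So $A_j\le2u^{d^2+d}MR$ for all $j$.
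\end{proof}

\begin{prop}\label{prop:upper}
We have $\delta(G,E_n)\lesssim\lambda^nn^{(d^2+d+1)J(\lambda)}$. If $\lambda$ is not an eigenvalue on $N^{p'}(X)$ for any $p'>p$, then $\delta(G,E_n)\lesssim\lambda^nn^s$.
\end{prop}
\begin{proof}
Let $\lambda\le r\le2\lambda$ and $0\le\eta\le1$. Consider positive weights $w_n$ with $w_0\le1$ and $|w_n/w_{n+1}-r|\le\eta$, such that the sums $A_l=\sum_nw_na_l(n)$ converge. For a scale $t$ put
\[V=\sum_nw_nv_l(n,t),\qquad e=\sum_nw_ne_l(n,t)=\frac{A_l}t+\sum_{j\neq l}t^{j-l}A_j.\]
Summing Lemma \ref{lem:recursion}(iii) with these weights and using Lemma \ref{lem:recursion}(i), we get
\[\|(r-T_l)V\|\lesssim1+\eta A_l+e,\qquad A_l\lesssim\|V\|+e.\]
If $r$ is not an eigenvalue of $T_l$, it follows that
\begin{equation}\label{eq:weighted}
A_l\lesssim\bigl(1+\|(r-T_l)^{-1}\|\bigr)(1+\eta A_l+e).
\end{equation}
The constant is independent of $r$, $\eta$, $t$ and the weights. Now fix a large $n_0$.

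For the first claim take $r=\lambda(1+1/n_0)$, $w_n=r^{-n}$ and $\eta=0$. Then $\|(r-T_l)^{-1}\|\lesssim n_0^{J(\lambda)}$ for all $l$. So Lemma \ref{lem:absorb} applies with $M\asymp n_0^{J(\lambda)}$ and $R=1$. The claim follows from $\delta(G,E_{n_0})\lesssim r^{n_0}\max_lA_l$.

For the second claim take $r=\lambda$ and $w_n=\lambda^{-n}(1+\eta/\lambda)^{-|n-n_0|}$. For $l<k$, the operator $\lambda-T_l$ is invertible. We fix $\eta>0$ so small that, for these $l$, the term $\eta A_l$ in \eqref{eq:weighted} can be absorbed into the left side. For $l\geq k$, Proposition \ref{prop:lower} and the choice of $k$ give $A_l\lesssim n_0^s$. So Lemma \ref{lem:absorb} applies with $M$ bounded and $R=n_0^s$. Since $w_{n_0}=\lambda^{-n_0}$, this proves the claim.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} prove Theorem \ref{thm:main}.

\subsection{Consequences}\label{sec:consequences}

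\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) holds because $f^*$ preserves a lattice in $N^*(X)$. Part (iii) follows from \eqref{eq:mass}.

In (ii), the norm of $f^{n*}$ on $N^p(X)$ is of order $b^{pn}$ by \cite[Theorem 2]{Dang}. The map $f^*$ multiplies the pairing between $N^p(X)$ and $N^{d-p}(X)$ by $b^d$. So all eigenvalues on $N^p(X)$ have modulus $b^p$, and all Jordan blocks have size one. Now apply Theorem \ref{thm:main}(iii).
\end{proof}

For sufficiently positive objects, the argument of \cite[Theorem 5.8]{FFO} gives exact growth with no condition on eigenvalues.

\begin{prop}[Positive objects]\label{prop:positive}
Let $E\in\cD^b(X)$ and $m\gg0$. Let $\mathcal F_i$ be the cohomology sheaves of $E\otimes H^m$. Then
\[\delta(G,f^{n*}(E\otimes H^m))\asymp\sum_i\|f^{n*}\operatorname{ch}(\mathcal F_i)\|.\]
\end{prop}
\begin{proof}
By Fujita's vanishing theorem \cite{Fujita}, there is a split generator $G'$, a sum of ample line bundles, such that $G'\otimes D$ has no higher cohomology for any nef line bundle $D$. For $m\gg0$, each $\mathcal F_i$ has a left resolution whose first $d$ terms are sums of nef line bundles. This persists under $f^{n*}$. So $f^{n*}\mathcal F_i\otimes G'$ has no higher cohomology, and
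\[h(f^{n*}(E\otimes H^m)\otimes G')=\sum_ih(f^{n*}\mathcal F_i\otimes G')=\sum_i\chi(f^{n*}\mathcal F_i\otimes G').\]
It remains to note that $|\chi(Y\otimes G')|\lesssim\|\operatorname{ch}(Y)\|\lesssim h(Y\otimes G')$ for all objects $Y$. The second inequality holds because the Euler pairing on $N^*(X)$ is non-degenerate.
\end{proof}

\section{An example with fractional polynomial entropy}\label{sec:example}

We prove Theorem \ref{thm:example}. Let $\k=\bC$ and $C=\bC/\bZ[i]$. We first construct a bundle on $C^2$ with few destabilizing subsheaves. We then find an endomorphism that averages its instability over a real interval of correspondences. The families of extensions are those of the theory of walls \cite{Qin}. The use of isogenies to produce fractional twists is in the spirit of \cite{JP}.

\subsection{A bundle with few walls}
Let $S=C^2$. Its N\'eron--Severi group consists of the Hermitian forms on $\bC^2$ with matrix entries in $\bZ[i]$. The degree of a class on an elliptic curve is its value on a primitive tangent vector. Let $\Xi=2\operatorname{Im}(\bar s_1s_2)$. Every class can be written uniquely as
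\[\xi=r\Xi+Q,\qquad Q=a|s_1|^2+2b\operatorname{Re}(\bar s_1s_2)+c|s_2|^2,\qquad r,a,b,c\in\bZ.\]
We put $\nu(\xi)=-\xi^2/2=r^2+b^2-ac$. The group $\mathrm{SL}_2(\bZ)$ acts on $S$. It fixes $\Xi$ and acts on $Q$ as on a binary quadratic form. The curve $Y=C\times0$ has class $|s_2|^2$. Put $\xi_0=\Xi-2Y$.

Let $V$ be a rank two bundle with $c_1(V)=\Xi$. A \emph{wall} of $V$ is a class $2c_1(M)-\Xi$ which is not negative semidefinite, where $M\subset V$ is a saturated subsheaf of rank one.

\begin{lemma}\label{lem:walls}
There is a rank two bundle $V_0$ on $S$ with $c_1(V_0)=\Xi$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\xi_0$ is a wall;
\item every wall $\xi=r\Xi+Q$ has $\nu(\xi)=1$ and $Q$ negative semidefinite;
\item if $\xi$ and $\gamma\xi$ are both walls, with $\gamma\in\mathrm{SL}_2(\bZ)$, then $\gamma Y=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be congruent to $\Xi$ modulo $2$, with $\nu=\nu(\xi)>0$. Let $\cV_\xi$ parametrize, up to scalars, the non-split extensions
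\[0\to M\to V\to I_W\otimes M'\to0\]
with $c_2(V)=2$, where $M$ and $M'$ are line bundles of classes $(\Xi+\xi)/2$ and $(\Xi-\xi)/2$. The subscheme $W$ has length $\ell=(5-\nu)/2$, and the extension group has dimension $\nu+\ell$. So $\cV_\xi$, when non-empty, is irreducible of dimension
\[4+2\ell+(\nu+\ell-1)=(21-\nu)/2.\]
Distinct points of $\cV_\xi$ give non-isomorphic sheaves, because $-\xi$ is not effective.

The isomorphic pairs form a constructible subset of $\cV_\xi\times\cV_{\xi'}$, and both its projections are injective. For $\nu(\xi)=1$, write $\xi\sim\xi'$ if this subset dominates $\cV_\xi$. Comparing dimensions, we see that then $\nu(\xi')=1$ and that the subset also dominates $\cV_{\xi'}$. So $\sim$ is an $\mathrm{SL}_2(\bZ)$-invariant equivalence relation.

We construct a special member of $\cV_{\xi_0}$. Let $P$ be a line bundle of class $\Xi$ which is trivial on $Y$. Choose disjoint, linearly equivalent, reduced divisors $Z,W$ of degree two on $Y$, such that the difference of the two points of $Z$ is not torsion. Let $V_*$ be the kernel of the surjection $P\oplus\cO_S(Y)\to\cO_Y(Z)$ given by the sections with divisors $W$ and $Z$. It is locally free, and the two projections give exact sequences
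\[0\to P(-Y)\to V_*\to I_W(Y)\to0,\qquad0\to\cO_S\to V_*\to I_Z\otimes P\to0.\]
The first shows that $V_*\in\cV_{\xi_0}$.

Let $V_0$ be a very general member of $\cV_{\xi_0}$. It is locally free and satisfies (i). It is not a sum of line bundles, since these form countably many families of dimension four. Receiving a non-zero map from a line bundle of a given class $\mu$ is a closed condition on $\cV_{\xi_0}$. So if $V_0$ receives such a map, then so does $V_*$. By the second sequence,
\begin{equation}\label{eq:special}
-\mu\text{ is effective or zero, or }\Xi-\mu\text{ is the class of a curve containing }Z.
\end{equation}

In particular, a wall $\xi=r\Xi+Q$ satisfies $\xi\le-\Xi$ or $\xi\le\Xi$. Since $\Xi$ vanishes on $\bR^2$, the form $Q$ is negative semidefinite. Hence $\xi$ is indefinite, and $V_0$ is a member of $\cV_\xi$. As $V_0$ is very general, $\xi_0\sim\xi$. This proves (ii).

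If $\xi$ and $\gamma\xi$ are walls, then $\gamma\xi_0\sim\gamma\xi\sim\xi_0$. So \eqref{eq:special} holds for $\mu=\Xi-\gamma Y$. Since $\mu^2<0$, the set $Z$ lies on a translate of $\gamma Y$. Thus $Y\cap\gamma Y$ contains a non-torsion point, and $\gamma Y=Y$.
\end{proof}

For $n\geq1$ and $4^n\le j\le2\cdot4^n+2$, put $x_j=1-4^n/j$ and
\[\psi_j=\max\Bigl(0,\ \sup_{\xi\text{ wall of }V_0}n^2\,\xi(1,x_j+i/n)\Bigr).\]
The $x_j$ increase from $0$, with consecutive differences of order $4^{-n}$.

\begin{lemma}[Average instability]\label{lem:average}
We have $\sum_j\psi_j\lesssim4^n\sqrt n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:walls}(ii), only walls with $r\geq1$ contribute.

If $r=1$, then $Q$ is degenerate, and its stabilizer fixes $Y$ by Lemma \ref{lem:walls}(iii). So $Q$ is a negative even multiple of $Y$, and $\xi\le\xi_0$. Since
\begin{equation}\label{eq:xi0}
n^2\xi_0(1,x+i/n)=2n-2n^2x^2-2,
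\end{equation}
these walls contribute $O(4^n\sqrt n)$.

If $r\geq2$, then $Q$ is negative definite of determinant $r^2-1$, and
\[\xi(1,z)=\frac1{|c|}-|c|\,\Bigl|z-\frac{b+ir}{|c|}\Bigr|^2.\]
This can be positive on the line $\operatorname{Im}z=1/n$ only if
\begin{equation}\label{eq:window}
(r-1)n<|c|<(r+1)n.
\end{equation}
In that case $n^2\xi(1,z)\lesssim n/r$. So the walls with $r>n/4$ contribute $O(4^n)$ altogether.

Now let $2\le r\le n/4$. A wall satisfying \eqref{eq:window} is positive for $O(4^n/(rn))$ values of $j$. It therefore contributes $O(4^n/r^2)$. It remains to count these walls.

There are $O(r^{5/4})$ orbits of definite forms of determinant $r^2-1$, because a reduced form has $|b|\le r$ and $a\mid r^2-1+b^2$. By Lemma \ref{lem:walls}(iii), all walls in one orbit have the same $a$ and the same $b$ modulo $a$. By \eqref{eq:window}, the number $b^2=|ac|-r^2+1$ lies in an interval of length $2|a|n$ whose left end is at least $|a|rn/4$. So $|b|$ lies in an interval of length at most $2\sqrt{|a|n/r}$. Each orbit thus contains $O(\sqrt{n/r})$ such walls. Their total contribution is at most a constant times
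\[\sum_{r\geq2}r^{5/4}\cdot\sqrt{n/r}\cdot\frac{4^n}{r^2}\lesssim4^n\sqrt n.\qedhere\]
\end{proof}

\subsection{The endomorphism}
Put $V=[1+i]^*V_0\otimes P^{-1}$. Since $[1+i]^*$ doubles divisor classes, $c_1(V)\equiv0$. A wall $\xi$ of $V_0$ gives a saturated line subsheaf of $V$ of class $\xi$.

Use coordinates $y_1,\dots,y_4$ on $C^4$. For homomorphisms $u,u'\colon C^4\to C$, let $\mathsf P(u,u')$ be the pullback of the normalized Poincar\'e bundle. It is biadditive in $(u,u')$. Put
\[f_0(y)=(y_1-iy_2,\ y_2,\ 2y_3,\ 2y_4),\qquad B=\mathsf P(y_3,y_4)^{-1},\]
so that $f_0^*B=B^4$. Let $\varpi\colon X\to C^4$ be the $\bP^1$-bundle with $\varpi_*\cO(1)=B\oplus B^2$. Raising the two homogeneous coordinates to the fourth power lifts $f_0$ to a surjective endomorphism $f$ of $X$ with $f^*\cO(1)=\cO(4)$. Define
\[E=\varpi^*\bigl(\alpha_0^*V\otimes\mathsf P(y_1,y_4)\bigr)\otimes\cO(1),\qquad\alpha_0(y)=(y_1,\ y_1+y_2-y_3).\]

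\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Theta$ be the cube of the product principal polarization on $C^2$. We use the split generator
\[G'=(\cO\oplus\cO(1))\otimes\varpi^*\bigl((\Theta\oplus\Theta^2\oplus\Theta^3)\boxtimes(\cO_C\oplus\cO_0)\boxtimes(\cO_C\oplus\cO_0)\bigr).\]
For $e\in\{0,1\}$, the bundle $\varpi_*\cO(4^n+e)$ is the sum of the $B^j$ with $4^n+e\le j\le2\cdot4^n+2e$.

\smallskip\noindent\emph{Step 1: reduction to surfaces.}
Consider a summand of $G'$ involving a skyscraper sheaf. It is supported over $\{y_3=0\}$ or $\{y_4=0\}$. On these invariant threefolds $B$ is trivial, and $f_0^n$ acts on cohomology with norm $O(4^nn^2)$. By Theorem \ref{thm:FFO}, such a summand contributes $O(16^nn^2)$ to $h(f^{n*}E\otimes G')$.

For the other summands put $y_1'=y_1-iny_2$. In the $j$-th term, the only factor depending on $y_4$ is $\mathsf P(2^ny_1'-jy_3,\,y_4)$. Its pushforward to $C^3$ is $\cO_{K_j}[-1]$, where
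\[K_j=\{2^ny_1'=jy_3\}\subset C^3.\]
So the $j$-th term contributes
\[h_j=\sum_{m=1}^3h(K_j,\alpha^*V\otimes\beta^*\Theta^m),\qquad\alpha=(y_1',\ y_1'+y_2-2^ny_3),\quad\beta=(y_1,y_2).\]

The map $\beta\colon K_j\to C^2$ is \'etale of degree $j^2\asymp16^n$. The linear map $d\alpha\circ d\beta^{-1}$ has determinant one, and it sends the standard basis to
\[(1,x_j)\quad\text{and}\quad-in\,(1,x_j+i/n).\]
Fix a connected component of $K_j$. It is a translate of an abelian surface. On it, $\alpha$ and $\beta$ are \'etale of the same degree $\kappa$. Put $A=\beta^*\Theta$ and $V'=\alpha^*V$ on this component. Then $A$ is very ample, $A^2=18\kappa$ and $c_2(V')=O(\kappa)$. For every class $\xi$,
\begin{equation}\label{eq:degree}
\alpha^*\xi\cdot A=3\kappa\bigl(\xi(1,x_j)+n^2\xi(1,x_j+i/n)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: lower bound.}
Let $x_j\le1/(2\sqrt n)$; there are $\gtrsim4^n/\sqrt n$ such $j$. The wall $\xi_0$ gives a line subsheaf $M\subset V'$ with $M^2=-2\kappa$. By \eqref{eq:xi0} and \eqref{eq:degree}, $M\cdot A\geq3\kappa n$ for large $n$. So $H^2(M\otimes A)=0$, and
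\[\dim H^0(V'\otimes A)\geq\chi(M\otimes A)\geq3\kappa n.\]
Summing over components gives $h_j\gtrsim16^nn$. Hence $\sum_jh_j\gtrsim64^n\sqrt n$.

\smallskip\noindent\emph{Step 3: upper bound.}
We claim that $h(V'\otimes A^m)\lesssim\kappa(1+\psi_j)$ for $1\le m\le3$.

Suppose that $V'$ is slope semistable for $A$. By the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}, the Harder--Narasimhan slopes of its restriction to a general curve $D\in|A|$ differ by at most $A^2$. So $H^0(V'\otimes A^m|_D)$ vanishes for $m<0$, and has dimension $O(\kappa)$ for $0\le m\le3$. The restriction sequences give $\dim H^0(V'\otimes A^m)=O(\kappa)$ for $m\le3$. For $1\le m\le3$, the group $H^2(V'\otimes A^m)$ vanishes by Serre duality and semistability, and $\chi(V'\otimes A^m)=O(\kappa)$. The claim follows in this case.

Suppose that $V'$ is unstable. The class of $A$ is pulled back from an ample $\mathbb Q$-class on $S$ along the Galois cover $[1+i]\circ\alpha$. The maximal destabilizing subsheaf is invariant under the Galois group, so it comes from a wall $\xi$ of $V_0$. We get an exact sequence
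\[0\to M\to V'\to I_W\otimes M'\to0,\qquad c_1(M)\equiv-c_1(M')\equiv\alpha^*\xi.\]
Here $M^2=-2\kappa$, so $W$ has length $O(\kappa)$. By \eqref{eq:degree} and Lemma \ref{lem:walls}(ii), $0<M\cdot A\le3\kappa\psi_j$.

A line bundle $\Lambda$ on an abelian surface satisfies
\[h(\Lambda)\le|\Lambda^2|/2+2|\Lambda\cdot A|+4.\]
Indeed, either $\Lambda$ is non-degenerate and $h(\Lambda)=|\Lambda^2|/2$, or it is numerically a multiple of an elliptic curve. Applying this to $M\otimes A^m$ and $M'\otimes A^m$ proves the claim.

Summing over components gives $h_j\lesssim16^n(1+\psi_j)$. By Lemma \ref{lem:average}, $\sum_jh_j\lesssim64^n\sqrt n$. Together with Steps 1 and 2, this proves the theorem.
\end{proof}

\end{document}
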